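\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}\newcommand{\dG}{d\Gamma}

\begin{document}

\title{Laughlin Liquid at Filling 1/4 beside the Mott Lobes:\\ a Threshold for the Nearest-Neighbor Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a nearest-neighbor (NN) repulsion $V$ produces a fractional quantum Hall liquid of the particles or holes doped into a Mott insulator. The system is the square-lattice Bose-Hubbard model with a small flux $f$ per plaquette, small fixed ratios $J/U$ and $V/U$, and a fixed occupation cutoff. The results are proved for the exact ground states, uniformly in the system size. First, a convergent unitary transformation gives an effective Hamiltonian for the excess particles. It shows that the $n$-th Mott insulator mediates a $d$-wave attraction of strength $V_c=n(3n+2)J^2/U$ between particles and $V_c=(n+1)(3n+1)J^2/U$ between holes. We then show that $V_c$ is a threshold, up to $O(J^3/U^2)$. For $V>V_c$ and a chemical potential at distance $Jf^s$ from the lobe, $3<s<4$, the excess filling tends to $1/4$ as $f\to0$ and the pair correlations obey the Laughlin vanishing conditions. For $V<V_c$ these conditions fail at a finite density of pairs, and the Mott insulator is doped before the single-particle edge is reached. For $2<s<3$ the filling tends to $1/2$ on both sides of the threshold.
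\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in optical lattices allow magnetic fields and interactions to be controlled separately. Laser-assisted tunneling realizes the Hofstadter Hamiltonian \cite{gauge}, a two-atom Laughlin state has been prepared \cite{Leonard}, and magnetic atoms add a nearest-neighbor (NN) interaction to the on-site one \cite{Baier}. It is therefore natural to ask which fractional quantum Hall (FQH) states occur in the Bose-Hubbard model (BHM), and which interaction each of them needs.

Exact diagonalization supports a Laughlin state at filling $\nu=1/2$ for dilute lattice bosons \cite{Sorensen,Hafezi}, and one at $\nu=1/4$ when longer-range repulsion is added \cite{Hafezi,Wang}. Umucal{\i}lar and Oktel proposed that the excess particles or holes of a Mott insulator (MI) can form such a liquid \cite{Oktel}. This proposal was examined by variational and cluster methods \cite{Mueller,Natu}, and density-matrix renormalization group calculations found hole plateaus below the first lobe \cite{Boesl}. Kuno, Shimizu and Ichinose added the NN repulsion $V$ \cite{Kuno}. They compared Gutzwiller states with flux-attached Gutzwiller states at excess filling $1/2$, and concluded that $V$ favors the FQH state. A comparison of two trial states, however, leaves the true ground state undetermined.

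Rigorous results concern other models. Specially designed hopping amplitudes give exact lattice FQH states \cite{Kapit,Ji}. In the continuum, Haldane's pseudopotentials \cite{Haldane} have been derived from short-range forces at fixed particle number \cite{SY}, and density bounds hold for Laughlin-type wave functions \cite{LRY}. Uniform gaps have recently been obtained for the lowest pseudopotential within a Landau level \cite{OpenAI,Scheer,Seidel}. These works do not treat a Mott background, and we use none of their gap theorems.

In this paper we analyze the model of Ref.~\cite{Kuno} at weak flux, with no ansatz for the ground state and no restriction on the system size. We find that the role of $V$ depends on the filling. The $\nu=1/2$ liquid does not need it. The $\nu=1/4$ liquid does, because the MI itself mediates an attraction in the $d$-wave channel, and we compute the repulsion needed to overcome that attraction. To our knowledge, neither the $\nu=1/4$ liquid beside the Mott lobes nor this threshold has been obtained before.

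The plan of the paper is the following. Section~\ref{S2} states the result and derives the effective Hamiltonian. Section~\ref{S3} describes the lowest band of one excess particle. In Sec.~\ref{S4} we reduce all short-range pair amplitudes to a single $d$-wave amplitude. Section~\ref{S5} bounds the filling from above. In Sec.~\ref{S6} we construct Laughlin droplets and complete the proof. Section~\ref{S7} discusses the scope of the result. The two appendices contain the exact unitary transformation and an estimate for the Harper operator.

\section{Model and effective Hamiltonian of the excess particles}\label{S2}

\subsection{Model and main result}

We write the sites $x\in(\mathbb Z/L\mathbb Z)^2$ as complex numbers and put $x\wedge y={\rm Im}(\bar xy)$. The flux per plaquette is $B=2\pi f$, where $fL$ is a positive even integer, and $N_\phi=fL^2$. On periodic functions we define
\begin{equation}
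(W_ru)(x)=e^{i\pi f\,x\wedge r}u(x+r),\qquad A=\sum_{e=\pm1,\pm i}W_e,\qquad \Delta=4-A .
\end{equation}
The Hamiltonian is
\begin{equation}
H=-J\sum_{x,y}A_{xy}a_x^\dagger a_y+\frac U2\sum_xn_x(n_x-1)+V\sum_{\av{x,y}}n_xn_y .
\end{equation}
We consider the MI with $n\ge1$ bosons per site. As in the calculations of Ref.~\cite{Kuno}, the occupations are restricted to $n_x\le n_c$. Any fixed $n_c\ge n+2$ is allowed.

Put $\alpha_x=\sigma(n_x-n)$, with $\sigma=1$ for particle doping and $\sigma=-1$ for hole doping. In the second case we replace $H$ by its complex conjugate, so that the holes see the hopping matrix $A$. Let $\cQ=\sum_x\alpha_x$, and let $E(\cQ)$ be the lowest energy at charge $\cQ$. The single-particle edge of the lobe is $e_1=E(1)-E(0)$. We study the ground states of
\begin{equation}
H-(e_1+\delta)\cQ ,\label{GC}
\end{equation}
whose chemical potential is $\sigma(e_1+\delta)$ and whose excess filling is $\nu=\av{\cQ}/N_\phi$.

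The squared boson matrix element between the local states $\alpha$ and $\alpha+1$ is $w_\alpha=n+1+\alpha$ for particles and $w_\alpha=n-\alpha$ for holes. We define
\begin{equation}
V_c=w_{-1}(4w_0-w_1)\frac{J^2}{U}=
\begin{cases} n(3n+2)\,J^2/U&\text{(particles)},\\ (n+1)(3n+1)\,J^2/U&\text{(holes)}.\end{cases}
\label{Vc}
\end{equation}

A site with $\alpha_x=1$ will be called a carrier. Three quantities describe the carriers after the dressing transformation of Lemma~\ref{Leff}. Their mean number is $N$. Their dimensionless kinetic energy outside the lowest band is $K$ [Eq.~(\ref{K})], and $K/f$ bounds the number of carriers outside that band. The number of pairs with relative angular momentum $m$ is $v_m$ [Eq.~(\ref{vm})]. The Laughlin state at filling $1/q$ is the densest lowest-level state with $v_m=0$ for all $m<q$ \cite{Haldane}.

\begin{theorem}
There are $\varepsilon_0,C_0>0$, depending only on $n$ and $n_c$, with the following property. Fix $0<J\le\varepsilon_0U$ and $0\le V\le\varepsilon_0U$. Then the following statements hold as $f\to0$, uniformly in $L$ and in the choice of the ground state of (\ref{GC}).

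(i) Let $V\ge V_c+C_0J^3/U^2$ and $3<s<4$. For $\delta=Jf^s$,
\[
\nu\to\tfrac14,\qquad K=O(f^s)N,\qquad v_0=O(f^{s-2})N,\qquad v_2=O(f^{s-3})N .
\]
For $\delta=-Jf^s$ the ground state is the undoped MI.

(ii) Let $V\le V_c-C_0J^3/U^2$. There is $c_0>0$, independent of $f$ and $L$, such that
\[
v_2\ge c_0N_\phi\ge c_0N\qquad\text{for all }|\delta|\le c_0Jf^3 .
\]
Thus the ground state is neither the MI nor the $\nu=1/4$ Laughlin liquid anywhere in this interval.

(iii) Let $2<s<3$ and $\delta=Jf^s$. For every $V$ in the stated range, $\nu\to\frac12$, $K=O(f^s)N$ and $v_0=O(f^{s-2})N$.
\end{theorem}

Uniformity in $L$ means that the thermodynamic limit may be taken first, at fixed rational $f$. From now on $\varepsilon_0$ and $f$ are small, and $c,C$ are positive constants that depend only on $n,n_c$ unless stated otherwise. We write $\Lambda=\log^2f$, and $O(f^\infty)$ for a quantity smaller than every power of $f$.

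\subsection{Effective Hamiltonian}

Up to a constant and a multiple of $\cQ$,
\begin{equation}
H=H_0+H_J+H_V,\qquad H_0=\frac U2\sum_x\alpha_x(\alpha_x-1),\qquad H_V=V\sum_{\av{x,y}}\alpha_x\alpha_y ,
\end{equation}
where $H_J$ is the hopping term. We call a site heavy if $\alpha_x\notin\{0,1\}$, and write $N_h$ for the mean number of heavy sites. Then $\av{H_0}\ge UN_h$.

Let $b_x=|0\rangle\langle1|_x$ and $m_x=b_x^\dagger b_x$. We regard a heavy site as an empty boson site with an auxiliary label. Every state $\Psi$ is then a hard-core vector in a boson Fock space tensored with an auxiliary space, and $b_x$ acts on it as the canonical annihilation operator. For one-body operators $X,Y$ we set
\begin{equation}
\dG(X)=\sum_{x,y}X_{xy}b_x^\dagger b_y,\qquad \cA[X,Y](x)=(Xb)_x(Yb)_x\Psi,\qquad \|\cA\|^2=\sum_x\|\cA(x)\|^2 .
\end{equation}
We also put $N=\av{\dG(1)}$ and, for $r\ne0$, $I_r=\|\cA[1,W_r]\|^2=\sum_x\av{m_xm_{x+r}}$. The number of NN pairs is $I=I_1+I_i$.

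\begin{lemma}\label{Leff}
Put $\varepsilon=(J+V)/U$ and $\theta=J^3/U^2+JV/U$. There are a unitary $\cU$ commuting with $\cQ$, a number $e_0$, and a one-body operator $h=\sum_r\tau(r)(1-W_r)$ with the following properties. The function $\tau$ is real, $\tau(ir)=\tau(r)$, and $\sum_re^{|r|}|\tau(r)-\mathbf 1_{|r|=1}|\le C\varepsilon$. The lobe edge is $e_1=e_0+w_0J\min{\rm spec}\,h$. In every normalized state $\Psi$,
\begin{equation}
\av{\cU H\cU^\dagger}=E(0)+e_0\av\cQ+\av{H_0}+w_0J\av{\dG(h)}+(V-V_c)I
-w_0(w_1-w_{-1})\frac{J^2}{U}\|\cA[1,A]\|^2+\mathcal R,\label{Heff}
\end{equation}
where $|\mathcal R|\le C(J+V)N_h+C\theta\sum_{r\ne0}e^{-|r|}I_r$.
\end{lemma}

\begin{proof}
We expand operators in the basis of monomials $\mathsf m=\bigotimes_{x\in S}|\alpha_x\rangle\langle\beta_x|$, where $(\alpha_x,\beta_x)\ne(0,0)$ for all $x\in S$. The nonzero $\beta_x$ form the incoming pattern of $\mathsf m$, and the nonzero $\alpha_x$ form the outgoing pattern. A pattern is \emph{simple} if it is empty or consists of one carrier. A monomial is \emph{mixed} if exactly one of its two patterns is simple. For $Y=\sum Y_{\mathsf m}\mathsf m$ invariant under magnetic translations, let
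\begin{equation}
\|Y\|_\kappa=\sum_{\mathsf m:\,0\in S}|Y_{\mathsf m}|\,e^{\kappa|S|+{\rm diam}\,S},\qquad \kappa_*=\log(n_c+1).\label{norm}
\end{equation}
Appendix~\ref{AppA} constructs a unitary $\cU$ that preserves the charge, magnetic translations and fourfold rotations, and satisfies
\begin{equation}
\cU(H_0+H_J+H_V)\cU^\dagger={\rm const}+H_0+T_0+H_V+Y_2+Y_3 .\label{normal}
\end{equation}
No mixed monomial occurs on the right. Here $T_0$ is the part of $H_J$ that commutes with $H_0$, $Y_2$ is the non-mixed part of the second-order Schrieffer-Wolff term, $\|Y_2\|_{\kappa_*}\le CJ^2/U$, and $\|Y_3\|_{\kappa_*}\le C\theta$.

Apart from the constant, the monomials with two simple patterns are the $b_x^\dagger b_y$. By symmetry they sum to $\dG(\sum_rt(r)W_r)$, with $t$ real and fourfold symmetric. (We take $r$ in the centered fundamental square and share boundary values equally.) The leading term is $-w_0JA$, and the corrections have size $O(J\varepsilon)$ in the norm (\ref{norm}). This gives $h$. The leftover multiple of $N$ is $O(J)$, and it is absorbed in $e_0\av\cQ$ because $\av\cQ=N+O(N_h)$.

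The monomials of $Y_2$ without heavy sites are given by ordinary second-order perturbation theory. We list the contributions in units of $J^2/U$. A bond with zero, one or two carriers has energy $-2w_0w_{-1}$, $-\frac12w_1w_{-1}$ or $-2w_0w_1$, respectively. A carrier also hops two steps through a site $y$. Apart from the two Peierls phases, the amplitude is $-w_0w_{-1}$ if $y$ is empty and $-w_0w_1$ if $y$ holds a carrier. The two-body part is therefore
\[
(w_1w_{-1}-2w_0w_1-2w_0w_{-1})I-w_0(w_1-w_{-1})\big(\|\cA[1,A]\|^2-2I\big).
\]
The coefficient of $I$ is $-w_{-1}(4w_0-w_1)$, which gives (\ref{Vc}). The analogous expansion for a chain appears in Ref.~\cite{Giuliano}.

Every remaining monomial has two non-simple patterns, so each pattern contains a heavy site or two carriers. Moreover $|\av{\mathsf m}|\le\sqrt{p_{\rm in}p_{\rm out}}$, where $p_{\rm in}$ and $p_{\rm out}$ are the probabilities of the patterns. The remaining monomials of $T_0+H_V$ are heavy on both sides and contribute at most $C(J+V)N_h$. Those of $Y_2$ are heavy on at least one side, and we use $2\sqrt{pp'}\le(U/J)p+(J/U)p'$ with $p$ belonging to that side. For $Y_3$ we use $2\sqrt{pp'}\le p+p'$. Summing with the weights in (\ref{norm}) gives the bound on $\mathcal R$.

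Finally, the span of the empty state and the one-carrier states is invariant under (\ref{normal}), and the monomials with non-simple patterns annihilate it. Any state of charge $0$ or $1$ orthogonal to this span has $N_h\ge1$ and $N\le1+CN_h$. By the bounds just proved, its energy is higher by at least $U/2$. This identifies the constant with $E(0)$ and gives the formula for $e_1$.
\end{proof}

\section{Lowest band of an excess particle}\label{S3}

We need the band of $h$ beyond the Landau-level approximation, since lattice corrections contribute at the same power of $f$ as the NN repulsion. For the Harper operator such corrections were computed in Ref.~\cite{Harper}.

Introduce an oscillator with lowering operator $d$ and levels $|k\rangle$, and let $\cD(r)=\exp[\sqrt{B/2}\,(rd^\dagger-\bar rd)]$. A \emph{window} is an oscillator state in the Schwartz class. For windows, $\chi=O(t)$ means that $\chi/t$ is bounded in that class. Define
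\begin{equation}
(G_\chi g)(x)=\sqrt f\,\av{\cD(x)\chi,g},\qquad
\Pi(\chi,\chi')=G_\chi G_{\chi'}^\dagger=f\sum_{r\in\mathbb Z^2}\av{\chi,\cD(r)\chi'}W_r .
\end{equation}
The multiplication law of the displacement operators gives $W_rG_\chi=G_{\cD(r)\chi}$. For bounded windows, the coefficients of $\Pi$ are at most $C_kf(1+\sqrt f|r|)^{-k}$ for every $k$. Their $\ell^1$ norm $\|\Pi\|_1$ is therefore bounded. Poisson summation gives Janssen's identity \cite{Janssen},
\begin{equation}
G_\chi^\dagger G_{\chi'}=\sum_{u\in\mathbb Z^2}\av{\chi',\cD(-u/f)\chi}\cD(u/f)=\av{\chi',\chi}+O(f^\infty).\label{Jan}
\end{equation}
These operators are first defined on $\mathbb Z^2$. The torus is one Bloch fiber of $\mathbb Z^2$, so norm estimates for the $\Pi$'s hold on the torus too.

We have $hG_\chi=G_{\hat h\chi}$ with $\hat h=\sum_r\tau(r)(1-\cD(r))$. Expand $\hat h$ in powers of $B$. The leading term is $(1+O(\varepsilon))B(2d^\dagger d+1)$. The term of order $B^j$ is a polynomial of degree at most $2j$ in $d,d^\dagger$, and by fourfold symmetry it changes the level by multiples of four. Finitely many steps of nondegenerate perturbation theory give a normalized window $\varphi$, a finite combination of levels, with
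\begin{equation}
\varphi=|0\rangle+B\beta|4\rangle+O(f^2),\qquad \hat h\varphi=\lambda\varphi+O(f^6),\qquad
\lambda=(1+O(\varepsilon+f))B ,\label{quasi}
\end{equation}
where $\beta$ is bounded. The Taylor remainders are uniform because $\tau$ decays exponentially. We put
\begin{equation}
P=\Pi(\varphi,\varphi),\qquad \bar P=1-P,\qquad K=\av{\dG\big(\bar P(\Delta+f)\bar P\big)} .\label{K}
\end{equation}
By (\ref{Jan}), $P^2=P+O(f^\infty)$.

\begin{lemma}\label{Lband}
$\min{\rm spec}\,h=\lambda+O(f^6)$, and $cK-Cf^6N\le\av{\dG(h-\lambda)}\le CK+Cf^6N$.
\end{lemma}

\begin{proof}
Follow the segment from $0$ to $r$ by a staircase path, which encloses an area $O(|r|)$ with it. Telescoping along the path gives
\begin{equation}
\|(1-W_r)u\|\le|r|\,\av{u,\Delta u}^{1/2}+Cf|r|\,\|u\| .\label{path}
\end{equation}
Since $h=\frac12\sum_r\tau(r)(1-W_r)^\dagger(1-W_r)$, it follows that $\pm(h-\Delta)\le C\varepsilon(\Delta+f^2)$. By (\ref{quasi}), $(h-\lambda)P=O(f^6)$, and hence $h-\lambda=\bar P(h-\lambda)\bar P+O(f^6)$. Appendix~\ref{AppB} proves $\Delta\ge B(\frac76-P)$, so that $\bar P\Delta\bar P\ge\frac76B\bar P^2-O(f^\infty)$. Together these bounds give the two inequalities. The trace of $P$ is $(1+o(1))N_\phi$, so $P$ has an eigenvalue close to $1$. The corresponding eigenvector gives $\min{\rm spec}\,h\le\lambda+O(f^6)$.
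\end{proof}

\section{Pair amplitudes and the $d$-wave channel}\label{S4}

\subsection{Two preliminary bounds}

Annihilation operators preserve the hard-core subspace, and $\|b_x\|\le1$ there. Hence, for $X=\sum_rX(r)W_r$,
\begin{equation}
\|\cA[X,Y]\|^2\le\|X\|_1^2\,\av{\dG(Y^\dagger Y)} .\label{hc}
\end{equation}
The second bound limits the clustering of carriers. For bounded windows $\chi,\chi'$,
\begin{equation}
\|\cA[\Pi(\chi,\varphi),\Pi(\chi',\varphi)]\|^2\le Cf\Lambda\,(N+K/f).\label{smooth}
\end{equation}

We prove (\ref{smooth}) by a local exclusion argument of the type used in Ref.~\cite{LS}. The effective resistance between two sites of a square of side $l\ge2$ is at most $C\log l$ \cite{LP}. A function vanishing at one site of the square therefore satisfies $\sum|u|^2\le Cl^2\log l\sum|\nabla u|^2$. Apply this to the modulus of the wave function of one carrier, with the others fixed, and use the diamagnetic inequality. If $\hat n$ is the number of carriers in the square, we obtain $\av{(\hat n-1)_+}\le Cl^2\log l\;\mathcal T$, where $\mathcal T$ is the part of $\av{\dG(\Delta)}$ on its bonds.

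Now take a square of side $\ell=2^j\asymp f^{-1/2}$ and divide it into $M=4^k$ equal squares, $0\le k\le j$. For the large square we obtain $M\av{(\hat n-M)_+}\le C\ell^2\log\ell\;\mathcal T$. Since $\hat n(\hat n-1)\le C\sum_kM(\hat n-M)_+$, summing over $k$ gives $\av{\hat n(\hat n-1)}\le C\ell^2\Lambda\mathcal T$. Also $\av{\dG(\Delta)}\le2K+CfN$, because $\|(1-W_e)P\|\le C\sqrt f$. Summing over all translates of the square gives
\[
\ell^{-2}\sum_{\rm translates}\av{\hat n^2}\le C\Lambda(N+K/f).
\]
By the Cauchy-Schwarz inequality, the left side of (\ref{smooth}) is at most $Cf\sum_{x,r}(1+\sqrt f|r|)^{-3}\av{m_xm_{x+r}}$. Grouping $r$ into squares of side $\ell$ bounds this by $Cf\ell^{-2}\sum\av{\hat n^2}$, which proves (\ref{smooth}).

\subsection{Reduction to one amplitude}

For $x\in\mathbb R^2$, with $b$ extended periodically, define
\begin{equation}
c_k(x)=\sqrt f\sum_{y\in\mathbb Z^2}\av{\cD(x)k,\cD(y)\varphi}\,b_y .
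\end{equation}
These operators annihilate the band orbitals centered at $x$. At lattice points $\sqrt f\,c_k(x)=(\Pi(k,\varphi)b)_x$ and $[c_k(x),c_l^\dagger(x)]=\delta_{kl}+O(f^\infty)$. For a two-oscillator window $F=\sum F_{kl}|k\rangle|l\rangle$, put $\cP(F;x)=\sum\bar F_{kl}c_k(x)c_l(x)$. Let $|j,m\rangle$ have $j$ quanta in the center-of-mass mode $(d_1+d_2)/\sqrt2$ and $m$ quanta in the relative mode $(d_1-d_2)/\sqrt2$. We write $\cP_{jm}=\cP(|j,m\rangle)$, which vanishes for odd $m$, and define
\begin{equation}
v_m=f\sum_x\|\cP_{0m}(x)\Psi\|^2 .\label{vm}
\end{equation}
In a continuum Landau level, with the sum replaced by an integral, this is the expectation of Haldane's operator $\sum_{i<j}P^{(m)}_{ij}$.

The center-of-mass index does not matter:
\begin{equation}
f\sum_x\|\cP_{jm}(x)\Psi\|^2=v_m+O(f^\infty)N\qquad\text{for fixed }j,m .\label{ladder}
\end{equation}
To see this, put $F_j=\cP_{jm}(x)\Psi$ and $y=\sqrt B\,x$. Differentiating the displacement operator gives
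\[
(\partial_{\bar y}-y/2)F_j=\sqrt{j+1}\,F_{j+1},\qquad -(\partial_y+\bar y/2)F_j=\sqrt j\,F_{j-1}.
\]
The products $\av{F_j,F_{j'}}$ are periodic in $x$, so integration by parts shows that $\int\|F_j\|^2d^2x$ is independent of $j$. This integral is at most $Cf^{-2}N$, since $\|c_k\|\le C_kf^{-1/2}$ on hard-core vectors. Each $x$-derivative of $\|F_j\|^2$ brings a factor $\sqrt f$. By Poisson summation, the lattice sum and the integral therefore differ by $O(f^\infty)N$.

\begin{lemma}\label{Lpair}
Put $\cE^2=K+f^4\Lambda N$ and $\Xi(x)=\frac{\sqrt2}{8}Bf\,\cP_{02}(x)\Psi$, so that $\|\Xi\|^2=\frac{\pi^2}{8}f^3v_2$. Then
\begin{equation}
f^2v_0\le C\cE^2,\qquad \|\cA[1,W_r]-\bar r^{\,2}\,\Xi\|\le C|r|^3\cE\quad(1\le|r|\le f^{-1/2}).\label{key}
\end{equation}
\end{lemma}

\begin{proof}
The hard-core condition says that $\cA[1,1]=0$. Hence $\cA[P,P]=-\cA[1,\bar P]-\cA[P,\bar P]$, and (\ref{hc}) gives $\|\cA[P,P]\|^2\le CK/f$. Since $\varphi=|0\rangle+O(f)$, (\ref{smooth}) shows that $\cA[P,P]$ differs from $f\cP_{00}\Psi$ by a vector of squared norm at most $Cf^3\Lambda(N+K/f)$. The squared norm of $f\cP_{00}\Psi$ is $fv_0$. This proves the first bound.

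Using $\cA[1,1]=0$ again,
\[
\cA[1,W_r]=\cA[1,(W_r-1)\bar P]+\cA[\bar P,(W_r-1)P]+\cA[P,(W_r-1)P].
\]
The first term has norm at most $C|r|\sqrt K$ by (\ref{hc}) and (\ref{path}). So does the second, by (\ref{hc}) and $\|(W_r-1)P\|_1\le C\sqrt f|r|$. In the third term we insert
\[
(\cD(r)-1)\varphi=\sqrt{B/2}\;r|1\rangle+\tfrac B4\big(\sqrt2\,r^2|2\rangle-|r|^2|0\rangle\big)+O(f^{3/2}|r|^3)
\]
and $\varphi=|0\rangle+O(f)$. By (\ref{smooth}), the remainders contribute at most $C|r|^3\cE$. We are left with
\[
f\Big[\sqrt{B/2}\;\bar r\,c_0c_1+\tfrac B4\big(\sqrt2\,\bar r^2c_0c_2-|r|^2c_0^2\big)\Big]\Psi .
\]
Here $c_0^2=\cP_{00}$, $c_0c_1=\cP_{10}/\sqrt2$ and $c_0c_2=(\cP_{20}+\cP_{02})/2$. By (\ref{ladder}) and the first bound, the terms containing $\cP_{j0}$ have norm at most $C|r|^2\cE$. The term containing $\cP_{02}$ is $\bar r^2\Xi$.
\end{proof}

Thus, up to $\cE$, all short-range pair amplitudes are multiples of one chiral $d$-wave. We draw three consequences:
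\begin{equation}
\|\cA[1,A]\|\le C\cE,\qquad cf^3v_2-C\cE^2\le I\le Cf^3v_2+C\cE^2,\qquad
\sum_{r\ne0}e^{-|r|}I_r\le C(I+\cE^2).\label{cons}
\end{equation}
The first holds because $\sum_e\bar e^2=0$ over the four unit vectors. In the third we used $I_r\le N$ for $|r|>f^{-1/2}$.

Let $\Omega=\av{\cU H\cU^\dagger-(e_1+\delta)\cQ}-E(0)$, with $|\delta|\le J$. Insert (\ref{cons}) and Lemma~\ref{Lband} into (\ref{Heff}). The errors proportional to $K$ have coefficient $O(J\varepsilon)$ and are absorbed by the kinetic term. We obtain
\begin{align}
\Omega&\ge cJK+\tfrac U2N_h+(V-V_c-C\theta)I-CJf^4\Lambda N-\delta N ,\label{low}\\
\Omega&\le CJK+(V-V_c+C\theta)I+CJf^4\Lambda N-\delta N\qquad\text{if }N_h=0 .\label{up}
\end{align}
These inequalities hold for every $L$. They show that the interaction at order $f^3$ is controlled by $V-V_c$.

\section{Exclusion rule and the upper bound on the filling}\label{S5}

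Exact Laughlin zero modes obey a dominance rule for their orbital occupations \cite{BH}. We need a local version that tolerates a small density of forbidden pairs.

Let $q\in\{2,4\}$, fix an integer $M\ge1$, and put $M'=2M(M+1)$. For canonical bosons $c_0,\dots,c_{M'}$ define
\[
Z_M=\sum_{k<M}(M-k)c_k^\dagger c_k,\qquad \cN=\sum_{k\le M'}c_k^\dagger c_k,\qquad
H_q=\sum_{m<q,\ j+m\le M'}\cP_{jm}^\dagger\cP_{jm},
\]
and let $z_q(M)=\max_{p\in\mathbb N_0}[pM-qp(p-1)/2]\le(M+q/2)^2/(2q)$.

\begin{lemma}\label{Lexcl}
Every vector in $\ker H_q$ lies in the spectral subspace $Z_M\le z_q(M)$. Moreover, for every $T\ge1$,
\begin{equation}
Z_M\le z_q(M)+C_MT^MH_q+\frac MT\,\cN^2\,\mathbf 1_{\cN>T}.\label{excl}
\end{equation}
\end{lemma}

\begin{proof}
Call a product $\mu=c_{k_1}\cdots c_{k_p}$ forbidden if $p\le M+1$ and $\sum k_i<qp(p-1)/2$. Consider an occupation-number state with $Z_M>z_q(M)$ and with $p$ particles in the orbitals $k<M$. If $p\le M+1$, these particles form a forbidden product by the definition of $z_q$. If $p>M+1$, any $M+1$ of them do. Therefore $\mathbf 1_{Z_M>z_q}\le\sum_\mu\mu^\dagger\mu$, where the sum runs over the finitely many forbidden products.

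Each forbidden product is a linear combination of operators $c_{l_1}\cdots c_{l_{p-2}}\cP_{jm}$ with $m<q$ and the same total index, which is less than $M'$. Indeed, take a $p$-particle state of that total angular momentum annihilated by all these operators. Its symmetric polynomial vanishes to order $q$ at $z_1=z_2$, so it is divisible by $\prod_{i<j}(z_i-z_j)^q$. Its degree is too small for this, so the state is zero, and the claim follows by duality.

The first statement follows. On the subspace $\cN\le T$ we also obtain $\mu^\dagger\mu\le C_MT^{M-1}H_q$, while $Z_M\le MT$. On $\cN>T$ we have $Z_M\le M\cN^2/T$. All these operators commute with $\cN$, which proves (\ref{excl}).
\end{proof}

\begin{lemma}\label{Lfill}
Suppose that, for some fixed $\gamma>0$, a state satisfies $K\le f^{1+\gamma}N$ and $v_m\le f^\gamma N$ for all $m<q$. Then $N\le(1/q+o(1))N_\phi$.
\end{lemma}

\begin{proof}
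Apply (\ref{excl}) with $T=\Lambda^2$ to the modes $c_k(x)$, multiply by $f$, and sum over the lattice. The modes can be made exactly canonical by a linear change of size $O(f^\infty)$, which alters the sums by $O(f^\infty)N$. By (\ref{Jan}),
\[
f\sum_x\av{c_k^\dagger c_k}=\av{\dG(P)}+O(f^\infty)N\ge N-K/f-O(f^\infty)N .
\]
By (\ref{ladder}), $f\sum_x\av{H_q}\le C_Mf^\gamma N$. By (\ref{smooth}), $f\sum_x\av{\cN^2}\le C_M\Lambda N$. Thus $\frac12M(M+1)(1-o(1))N\le z_q(M)N_\phi$. Let $f\to0$ and then $M\to\infty$.
\end{proof}

\section{Laughlin droplets and comparison of energies}\label{S6}

\subsection{Trial states}

The plain Laughlin function is not accurate enough for our purpose. Because of the term $B\beta|4\rangle$ in (\ref{quasi}), its lattice version has double occupancies with probability of order $f^3$ per particle. Projecting them out would cost an energy at the very scale that we wish to resolve. We correct this in different ways for $q=4$ and $q=2$.

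\begin{lemma}\label{Ltrial}
For every small $\eta>0$ and all sufficiently small $f$, there are states $\Psi_4,\Psi_2$ with $N_h=0$ and $(1-\eta)N_\phi/q\le N\le N_\phi$ such that
\begin{align}
\Psi_4:&\quad K+I\le Cf^4\Lambda N,\\
\Psi_2:&\quad K\le\eta f^3N,\qquad cf^3N\le I\le Cf^3N .
\end{align}
The constants $c,C$ do not depend on $\eta$.
\end{lemma}

\begin{proof}
We first construct one droplet of $p\asymp\Lambda$ carriers on $\mathbb Z^2$. In the Bargmann representation $|k\rangle=z^k/\sqrt{k!}$, let $g$ be the normalized multiple of
\begin{equation}
\prod_{i<j}(\zeta_{ij}^q-a_q),\qquad \zeta_{ij}=\frac{z_i-z_j}{\sqrt2},\qquad a_2=0,\quad a_4=\sqrt6\,B\bar\beta ,\label{drop}
\end{equation}
and put $\Phi=G_\varphi^{\otimes p}g$. The splitting of the zeros resembles the modified clustering of the lattice states in Ref.~\cite{Ji}.

Each variable has degree at most $qp$. By the Poisson tail bound, all particles of $\Phi$ lie in the disk of area $(1+\eta)qp/f$ except with probability $O(f^\infty)$. By (\ref{Jan}), up to errors $O(f^\infty)$ that we omit, $\Phi$ is normalized, $K(\Phi)=0$, and $c_k(x)$ acts on $\Phi$ as the Landau-level annihilator of $\cD(x)|k\rangle$ acts on $g$.

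Let $g_m$ be the component of $g$ along the $m$-th relative level of particles 1 and 2. Applying (\ref{Jan}) to the center-of-mass oscillator gives
\begin{equation}
f\sum_x\|\cP(|j\rangle_{\rm cm}\otimes u;x)\Phi\|^2=\binom p2\Big\|\sum_m\bar u_mg_m\Big\|^2 .\label{frame}
\end{equation}
For any bounded two-oscillator window, the corresponding sum is at most $Cp^2$. The double occupancy is $w=\sum_x\|b_x^2\Phi\|^2=f^2\sum_x\|\cP(\varphi\otimes\varphi;x)\Phi\|^2$, where
\begin{equation}
\varphi\otimes\varphi=\big(|0,0\rangle+\tfrac12B\beta|0,4\rangle\big)+\tfrac12B\beta|4,0\rangle+\tfrac{\sqrt6}2B\beta|2,2\rangle+O(f^2).\label{pp}
\end{equation}

\emph{The case $q=4$.} The polynomial $g$ vanishes at the four roots of $\zeta_{12}^4=a_4$. Taking linear combinations of these conditions gives
\[
\sum_k\frac{a_4^k\,g_{4k}}{\sqrt{(4k)!}}=0,\qquad \sum_k\frac{a_4^k\,g_{4k+2}}{\sqrt{(4k+2)!}}=0 .
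\]
(For $a_4=0$ these identities are immediate.) Since $\|g_m\|\le1$, we find $\|g_0\|+\|g_2\|\le Cf$ and $\|g_0+\frac12B\bar\beta g_4\|\le Cf^2$. Every term of (\ref{pp}) therefore has amplitude $O(f^2)$. Hence $w\le Cf^5p^2$ and $v_2\le Cf^2p^2$.

Project $\Phi$ onto hard-core configurations and normalize. The squared norm of the change is $O(w)$. On $p$-particle states, the quadratic forms $K$ and $v_2$ are bounded by $Cp$ and $Cp^2$. The new state thus has $K\le Cf^5p^3$ and $v_2\le Cf^2p^2$, and (\ref{cons}) gives $K+I\le Cf^4\Lambda p$.

\emph{The case $q=2$: counting pairs.} We claim that
\begin{equation}
v_2(g)\ge cp,\qquad v_2(g)+v_4(g)\le Cp .\label{count}
\end{equation}
Work in the continuum Landau level, with $M=10$. Since $g$ is annihilated by every $\cP_{j0}(x)$, the first statement of Lemma~\ref{Lexcl} shows that, on $g$,
\[
\cN(x)\le Z_{M'+1}(x)\le T:=z_2(M'+1)\qquad\text{for every }x .
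\]
For $m\le4$ we then have $v_m\le Cf\int\av{\cN^2}d^2x\le CTf\int\av\cN d^2x\le Cp$. Next apply (\ref{excl}) with $q=4$ and this $T$. The last term vanishes, and $z_4(10)=18$. Integrating with the measure $f\,d^2x$ over the disk of area $5p/(2f)$ gives $55(1-o(1))p\le45p+Cv_2$. This proves (\ref{count}). Since $g_0=0$, (\ref{frame}) and (\ref{pp}) now give $w\le Cf^3p$.

\emph{The case $q=2$: removing double occupancy.} The random walk on $\mathbb Z^2$ is recurrent \cite{LP}. Hence there is an even, real, finitely supported function $\omega$ with $\omega(0)=1$ and $\sum|\nabla\omega|^2\le\eta$. Let $\Phi^{ij}$ be $e^{-i\pi f\,x_i\wedge x_j}$ times the wave function $\Phi$ with $x_j$ replaced by $x_i$. Put
\begin{equation}
\xi=\frac12\sum_{i\ne j}\omega(x_j-x_i)\Phi^{ij},
\end{equation}
and project $\Phi-\xi$ onto hard-core configurations. We write $\lesssim$ for bounds up to a factor $C_\omega\Lambda^C$. Thus $\|\xi\|^2\lesssim f^3$. We use two further facts.

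(a) As a function of a third coordinate $x_k$, $\Phi^{ij}$ lies in the range of $G_\varphi$. Confining $x_k$ to within a bounded distance of another particle multiplies the squared norm by at most $C_\omega f$. Applying $1-W_e$ to $x_k$ multiplies it by at most $Cf$.

(b) Since $g_0=0$, the window $\varphi\otimes\varphi$ of the coincident pair may be replaced by $F=\varphi\otimes\varphi-|0,0\rangle=O(f)$. On a bounded range of $x_j-x_i$, $W_e$ acting on $x_j$ multiplies $\Phi^{ij}$ by $1+O(f)$. Acting on $x_i$, it does the same and also replaces $F$ by $(\cD(e)\otimes\cD(e))F=F+O(f^{3/2})$. In both cases the change has squared norm $\lesssim f^4$.

At $x_i=x_j$, the terms $(i,j)$ and $(j,i)$ of $\xi$ cancel $\Phi$ exactly. By (a), the other terms have squared norm $\lesssim f^4$ there. The hard-core projection therefore changes $\Phi-\xi$ by a vector of squared norm $\lesssim f^4$. By (a) and (b),
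\[
(1-W_e)_i\,\xi=\tfrac12\sum_{j\ne i}\big[\omega(x_j-x_i)-\omega(x_j-x_i-e)\big](\Phi^{ij}+\Phi^{ji})
\]
up to a vector of squared norm $\lesssim f^4$. Cross terms between different $j$ require three nearby particles, so they are $\lesssim f^4$ by (a). The diagonal terms sum to at most $C\eta w$.

Now $\sqrt K$ is a seminorm, and $\bar P(\Delta+f)\bar P\le C(\Delta+f)$. The normalized projected state therefore has $K\le(C\eta+o(1))f^3p$. It differs from $\Phi$ by a vector of squared norm $\lesssim f^3$, so $v_2\asymp p$ still holds. For small $\eta$, (\ref{cons}) gives $cf^3p\le I\le Cf^3p$.

\emph{Filling the torus.} Cut each droplet off outside its disk, at a cost $O(f^\infty)$. As in the ball-packing argument of Ref.~\cite{LL}, choose finitely many disjoint closed disks in the open unit square with total area at least $1-\eta$. Scale the square to side $\lfloor(\Lambda/f)^{1/2}\rfloor$. In a disk of area $\mathsf S$, place a magnetically translated droplet with $p=\lfloor(1-\eta)f\mathsf S/q\rfloor$. Tile the torus with such squares. The leftover fraction and the effects of periodization are negligible, because $L\ge2/f$.

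The droplets have definite particle numbers and separated supports. Hence $N$, $K$ and $I$ are additive, and $N\ge(1-3\eta)N_\phi/q$. Renaming $\eta$ proves the lemma.
\end{proof}

\subsection{Proof of the theorem}

Let $\cU^\dagger\Psi$ be a ground state of (\ref{GC}). Comparison with the MI gives $\Omega\le0$. Choose $C_0$ so that $V-V_c-C\theta>0$ in case (i) and $V-V_c+C\theta<0$ in case (ii). This is possible because $\theta=J^3/U^2+(J/U)V$ and $V_c=O(J^2/U)$. In what follows, constants may also depend on $J,U,V$ and $s$, except where a term is absorbed into $cJK$.

\emph{Part (i).} For $\delta=Jf^s$ with $s<4$, (\ref{low}) gives
\[
K+I+N_h\le Cf^sN,\qquad \Omega\ge-(1+o(1))\delta N .
\]
Equations (\ref{key}) and (\ref{cons}) then give $v_0\le Cf^{s-2}N$ and $v_2\le Cf^{s-3}N$. Since $s>3$, Lemma~\ref{Lfill} yields $N\le(\frac14+o(1))N_\phi$.

Inserting $\Psi_4$ into (\ref{up}) gives $\Omega\le-(1-\eta-o(1))\delta N_\phi/4$. Hence $N\ge(1-\eta-o(1))N_\phi/4$ for every $\eta$. Since $\av\cQ=N+O(N_h)$, we conclude that $\nu\to\frac14$.

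For $\delta=-Jf^s$, (\ref{low}) gives $\Omega\ge\frac U2N_h+\frac12Jf^sN$. Thus $N=N_h=0$, and the ground state is the MI.

\emph{Part (iii).} For every $V$ in the stated range, the coefficient of $I$ in (\ref{low}) is at least $-CJ^2/U$. Use the upper bound on $I$ in (\ref{cons}), and absorb the resulting multiple of $K$. This gives
\begin{equation}
\Omega\ge cJK+\tfrac U2N_h-CJf^3v_2-CJf^4\Lambda N-\delta N .\label{low2}
\end{equation}
By (\ref{smooth}), $v_2\le C\Lambda(N+K/f)$. Therefore
\begin{equation}
K+N_h\le C(|\delta|/J+f^3\Lambda)N .\label{apri}
\end{equation}
For $\delta=Jf^s$ with $2<s<3$, we obtain $K+N_h\le Cf^sN$, $v_0\le Cf^{s-2}N$ and $\Omega\ge-(1+o(1))\delta N$. Lemma~\ref{Lfill} with $q=2$ bounds $N$ from above. Inserting $\Psi_2$ into (\ref{up}) bounds it from below, as in part (i). Hence $\nu\to\frac12$.

\emph{Part (ii).} For $|\delta|\le Jf^3$, (\ref{apri}), (\ref{key}) and Lemma~\ref{Lfill} give $N\le(\frac12+o(1))N_\phi$. The coefficient of $I$ in (\ref{up}) is now negative. Take $\Psi_2$ with $\eta$ so small that this term dominates $CJK$. We obtain
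\[
\Omega\le-c_1Jf^3N_\phi+|\delta|N_\phi
\]
with $c_1>0$. Comparison with (\ref{low2}) gives
\[
CJf^3v_2\ge(c_1-o(1))Jf^3N_\phi-2|\delta|N_\phi .
\]
The claim follows when $c_0$ is small enough. \qed

\section{Discussion and Conclusion}\label{S7}

We have determined how the NN repulsion acts on weakly doped Mott insulators in a weak magnetic field. \emph{The repulsion produces a Laughlin liquid at $\nu=1/4$ when it exceeds $V_c$, and that liquid is absent from the same range of chemical potential when it falls short of $V_c$.} The undecided interval has relative width $O(J/U)$. Above the threshold, the ground state passes from the MI to $\nu=1/4$ and then to $\nu=1/2$, and the last change takes place at $\delta=Jf^{3+o(1)}$. This turns the variational indication of Ref.~\cite{Kuno}, that $V$ favors FQH states, into a statement about exact ground states.

The threshold cannot be seen in the first-order effective Hamiltonian of Ref.~\cite{Kuno}, in which $V$ is not renormalized. It is also a property of the Mott background, since the particle formula (\ref{Vc}) vanishes at $n=0$. In particular, the purely on-site model lies below the threshold on both sides of every lobe, once $J/U$ is small enough for that lobe.

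The threshold is different for particles and holes. At $n=1$ it equals $5J^2/U$ and $8J^2/U$, respectively. For $V$ between these values and small $J/U$, the $\nu=1/4$ liquid occurs on the particle side of the lobe but not on the hole side. For $J/U=0.05$, the leading-order thresholds are $V_c/U=0.0125$ and $0.02$. Both are far below the ratio $V/U=0.2$ that Ref.~\cite{Kuno} estimates to be accessible with dipolar atoms.

The result has several limitations. We have not evaluated $\varepsilon_0$ or the range of small $f$, so the numbers above are only indicative, and the theorem does not cover the fluxes $f=1/2$ and $1/3$ studied in Ref.~\cite{Kuno}. The constants depend on the occupation cutoff. The plateaus are asymptotic: the filling approaches $1/q$ throughout a power-law range of $\delta$, but we prove neither a spectral gap nor exact quantization at fixed $f$. The Laughlin liquid is identified by its filling and its pair amplitudes. Finally, below the threshold we exclude the $\nu=1/4$ liquid but do not identify the state that replaces it.

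\appendix
\section{Construction of the unitary transformation}\label{AppA}

We first make one Schrieffer-Wolff step; see Ref.~\cite{DFFR} for rigorous finite-order versions. We then remove the mixed monomials to all orders by a flow equation. The idea of decoupling only the vacuum and the one-particle sector is due to Fischer, Duffe and Uhrig \cite{FDU}. What we need is a convergence estimate uniform in $L$ and $f$. We set $U=1$.

\emph{Commutators.} Let $\|Y\|'_\kappa=\partial_\kappa\|Y\|_\kappa$, which has an extra factor $|S|$ in (\ref{norm}). Monomials with disjoint supports commute. On a common site, the product of two matrix units is zero, a basis matrix unit, or $|0\rangle\langle0|=1-\sum_{\gamma\ne0}|\gamma\rangle\langle\gamma|$. Its weight is at most $1+n_ce^\kappa\le e^{2\kappa}$ for $\kappa\ge\kappa_*$. Diameters are subadditive for overlapping supports. Summing over overlapping pairs gives
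\begin{equation}
\|[X,Y]\|_\kappa\le2\|X\|'_\kappa\|Y\|_\kappa+2\|X\|_\kappa\|Y\|'_\kappa ,\qquad
\|Y\|'_{\kappa-t}\le\|Y\|_\kappa/t .\label{comm}
\end{equation}

\emph{First step.} Each monomial satisfies $[H_0,\mathsf m]=\epsilon_{\mathsf m}\mathsf m$, where $\epsilon_{\mathsf m}$ is the outgoing energy minus the incoming energy. Let $S_1=\sum_{\epsilon_{\mathsf m}\ne0}(H_J)_{\mathsf m}\mathsf m/\epsilon_{\mathsf m}$. Applying (\ref{comm}) $k$ times with $t=1/k$ gives $\|{\rm ad}_{S_1}^kX\|_{\kappa-1}\le(CkJ)^k\|X\|_\kappa$. The Lie series therefore converges, and
\begin{equation}
e^{S_1}(H_0+H_J+H_V)e^{-S_1}=H_0+Y(0),\qquad
Y(0)=T_0+H_V+[S_1,T_0]+\tfrac12[S_1,H_J-T_0]+O(\theta)
\end{equation}
in the norm with $\kappa=\kappa_*+2$, up to a scalar. Let $R$ denote the mixed part of $Y$. Neither $T_0$ nor $H_V$ has a mixed part. Hence $\|Y(0)\|\le C\varepsilon$ and $\|R(0)\|\le CJ\varepsilon$.

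\emph{Denominators.} The non-simple pattern of a mixed monomial has charge $0$ or $1$, so it contains negative values of $\alpha$. Let their sum be $-k$, with $k\ge1$. The pattern has at most $k$ negative and $k+1$ positive sites, and its energy is at least $k$. The simple pattern has at most one site and zero energy. Thus $|S|\le2k+2\le4|\epsilon_{\mathsf m}|$. The anti-Hermitian operator $\Gamma=\sum_{\rm mixed}Y_{\mathsf m}\mathsf m/\epsilon_{\mathsf m}$ therefore satisfies
\[
\|\Gamma\|_\kappa\le\|\Gamma\|'_\kappa\le4\|R\|_\kappa,\qquad [\Gamma,H_0]=-R .
\]

\emph{The flow.} Consider $\dot Y=[\Gamma,H_0+Y]=-R+[\Gamma,Y]$. This is an isospectral flow in a finite-dimensional space, so it exists for all times. It preserves all the symmetries. Let $\kappa(0)=\kappa_*+2$ and $\dot\kappa=-2\|\Gamma\|_\kappa$. The decrease of $\kappa$ cancels the term containing $\|Y\|'$ in (\ref{comm}), and the upper derivative obeys
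\begin{equation}
\frac d{dt}\|Y\|_{\kappa(t)}\le-\|R\|_{\kappa(t)}\big(1-8\|Y\|_{\kappa(t)}\big).
\end{equation}
Put $y=\|Y(0)\|_{\kappa_*+2}$, and choose $\varepsilon_0$ so that $y\le1/32$. Then $\|Y\|_{\kappa(t)}\le y$ and $\int\|R\|_{\kappa(t)}dt\le2y$. The total decrease of $\kappa$ is at most $16y<1$.

Consequently $\|Y(t)\|'_{\kappa_*}\le y$ at all times, and (\ref{comm}) gives $\|[\Gamma,Y]\|_{\kappa_*}\le16y\|R\|_{\kappa_*}$. It follows that $\|R(t)\|_{\kappa_*}\le e^{-t/2}\|R(0)\|_{\kappa_*}$. The generator is integrable in time, so the unitary converges. The limit $Y(\infty)$ has no mixed part, and
\[
\|Y(\infty)-Y(0)+R(0)\|_{\kappa_*}\le32y\|R(0)\|_{\kappa_*}\le CJ\varepsilon^2\le C\theta .
\]
This proves (\ref{normal}), with $Y_2$ the non-mixed part of $[S_1,T_0]+\frac12[S_1,H_J-T_0]$.

\section{Lower bound on the Harper operator}\label{AppB}

We prove that $\Delta\ge B(\frac76-P)$ for small $f$. Put $t=B|r|^2/2$. The coefficient of $W_r$ in $\Pi(k,k)$ is $fL_k(t)e^{-t/2}$, where $L_k$ is the Laguerre polynomial. The generating function of these polynomials gives
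\[
X:=\sum_{k\ge0}(\tfrac34)^k\,\Pi(k,k)=\sum_r\rho(r)W_r,\qquad \rho(r)=4fe^{-7t/2}.
\]
Cauchy's estimate on the circle of radius $9/10$ gives $|L_k(t)|e^{-t/2}\le10(10/9)^ke^{-t/38}$. The series therefore converges in $\|\cdot\|_1$, uniformly in $f$. By (\ref{Jan}), any fixed number of the $\Pi(k,k)$ are mutually orthogonal projections up to $o(1)$. Also $\Pi(0,0)=P+O(f)$. Hence
\[
X\le\tfrac34+\tfrac14P+o(1).
\]

On the other hand, $\sum\rho=\frac87+o(1)$ and $B\sum\rho(r)|r|^2=\frac{32}{49}+o(1)$. By (\ref{path}),
\[
\sum_r\rho(r)-X=\frac12\sum_r\rho(r)(1-W_r)^\dagger(1-W_r)\le\Big(\frac{16}{49}+o(1)\Big)\frac\Delta B+o(1).
\]
Combining the two bounds gives $\Delta/B\ge\frac{77}{64}-\frac{49}{64}P-o(1)$. Since $P\ge0$ and $\frac{77}{64}>\frac76$, the claim follows.

\end{document}
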